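# Complete families of local Hamiltonians for the Drinfeld–Sokolov reductions of $gl_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Marshall derived a KdV type hierarchy from the Drinfeld–Sokolov reduction of $gl_n$ for partitions of $n$ into equal parts and singlets. Their hierarchy has since been generalized to all partitions, with Hamiltonians attached to the largest parts only. Here a commuting series of local Hamiltonians is constructed for every part of an arbitrary partition, and the resulting family is proved to be complete. Any local functional commuting with the first three members of each series is a linear combination of the Hamiltonians plus a functional of certain abelian currents. This yields an explicit maximal commutative subalgebra of local functionals for every classical $\mathcal W$-algebra of $gl_n$. The proof determines all local conservation laws of the Fehér–Marshall hierarchy, which answers a question raised by those authors.

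**Contents**

0. Introduction
1. The extended matrix Gelfand–Dickey hierarchy
2. The reduction and the Hamiltonians for an arbitrary partition
3. The local conservation laws of a single stage
4. Completeness and maximal commutativity
5. An example and the non-local monodromy invariants
6. Discussion

Appendix: The resonant triples

References

## 0. Introduction

Our starting point is the paper [1] of Fehér and Marshall. They applied Drinfeld–Sokolov (DS) reduction [2,3] to $gl_n$ for the partition of $n=pr+s$ into $p$ parts equal to $r$ and $s$ parts equal to $1$. Their phase space consists of the operators $\partial+J$ with

$$
J=\begin{pmatrix}
0&\Gamma&&&0\\
&\ddots&\ddots&&\vdots\\
&&0&\Gamma&0\\
v_r&\cdots&v_2&v_1&\zeta_+\\
\zeta_-&0&\cdots&0&w
\end{pmatrix}. \tag{0.1}
$$

The fields $v_i,\zeta_+,\zeta_-,w$ have sizes $p\times p$, $p\times s$, $s\times p$, $s\times s$, and $\Gamma$ is a constant invertible diagonal matrix. With $\Delta=-\Gamma^{-1}$, the matrix $P=\Delta^r$ is required to have distinct eigenvalues. The Lax operator is

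$$
L=\ell+z_+(\partial+w)^{-1}z_-,\qquad \ell=P\partial^r+u_1\partial^{r-1}+\dots+u_r, \tag{0.2}
$$

where $u_i=\Delta v_i\Delta^{r-i}$, $z_+=-\Delta\zeta_+$ and $z_-=\zeta_-$. Its fractional powers give $p$ series of commuting local Hamiltonians, whose flows fix $w$ and the diagonal of $u_1$. Remark 5.1 of [1] asks whether there are further local commuting Hamiltonians besides the functionals of these static fields.

De Sole, Kac and Valeri [4] later constructed a Lax operator and a hierarchy for every partition. Again only the largest parts contribute Hamiltonians, and the block of fields belonging to the other parts does not evolve [5]. In contrast, the Heisenberg subalgebra associated with a partition [6] has a series of generators for each part.

The aim of this paper is to supply the missing series and to prove that nothing further is missing. We treat an arbitrary partition

$$
n=p_1r_1+\dots+p_mr_m,\qquad r_1>\dots>r_m\ge1, \tag{0.3}
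$$

in which the part $r_\alpha$ occurs $p_\alpha$ times. The results are as follows.

First, the reduced phase space carries $m$ Lax operators of the form (0.2) that Poisson commute with one another. They provide commuting local Hamiltonians for every part (Theorem 2.3).

Second, every local conservation law of the hierarchy of one such Lax operator is a combination of its Hamiltonians and a functional of its static fields (Theorem 3.1). In particular, the question in [1] has a negative answer.

Third, we determine the centralizer of the enlarged family. Together with the integrated powers of one abelian current for each part, the family spans a maximal commutative subalgebra of the Lie algebra of all local functionals (Theorem 4.1 and Corollary 4.2).

The general integrability theorems for classical $\mathcal W$-algebras [4,5,7] produce infinite commuting families but do not determine their centralizers. Our first result uses the Gelfand–Tsetlin idea of collecting commuting quantities along a chain of subalgebras [8]. The relevant chain is known for finite $\mathcal W$-algebras [9], and reduction by stages has been developed for finite and quantum affine $\mathcal W$-algebras in [10,11,12]. We prove the classical statement that we need directly.

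The principal new results are the second and the third. Their prototype is the uniqueness theorem for the conservation laws of the KdV equation [13], and we claim no novelty for such classical special cases. The proof uses the symbolic calculus of Gelfand and Dickey [14] (see also [15]). It also uses the observation of Zakharov and Schulman [16] that resonant wave interactions constrain the quadratic part of an integral of motion.

Section 1 states what is taken from [1], and Section 2 constructs the hierarchy. Sections 3 and 4 contain the completeness theorems, with one computation deferred to the Appendix. Section 5 gives an example and treats the other question in Remark 5.1 of [1], which concerns non-local invariants.

**Notational conventions.** Fields are smooth complex functions of $x\in S^1$ unless stated otherwise. A *local functional* is the integral of a differential polynomial in the fields with constant coefficients. Equivalently, it is such a polynomial modulo total derivatives. For a matrix pseudo-differential operator (PDO) $Z$, we denote the differential part by $Z_+$ and the coefficient of $\partial^{-1}$ by $\operatorname{res}Z$, and we put $\operatorname{Tr}Z=\int\operatorname{tr}\operatorname{res}Z$. Matrix units are written $e_{aa'}$, and the entries of a diagonal matrix $P$ are written $P_a$. "PB" means the second Poisson bracket unless stated otherwise, and $\{F,H\}=X_H(F)$.

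## 1. The extended matrix Gelfand–Dickey hierarchy

We recall three results about the reduced PB on the space (0.1), with $w\in gl_s$ arbitrary. They include the cases $s=0$ (see [3]) and $r=1$ (see [1], Remark 2.2).

**(i)** ([1], Theorem 4.2 and eq. (4.19).) The Hamiltonian vector field of a functional $H$ of $L$ annihilates $w$. It acts on $L$ by the quadratic Gelfand–Dickey formula

$$
X_H(L)=\Big(L\frac{\delta H}{\delta L}\Big)_+L-L\Big(\frac{\delta H}{\delta L}L\Big)_+ ,\qquad \delta H=\operatorname{Tr}\Big(\frac{\delta H}{\delta L}\delta L\Big). \tag{1.1}
$$

**(ii)** ([1], Theorem 5.2 and eqs. (5.31–33), (5.48).) There is a unique PDO $g=\mathbf 1+\sum_{i>0}g_i\partial^{-i}$ with off-diagonal $g_i$ for which $\hat L=g^{-1}Lg$ is diagonal. Its coefficients are differential polynomials. Choose the root $\hat L^{1/r}=\Delta\partial+\cdots$. For $k\ge1$ and $1\le a\le p$, the following local functionals commute and have the stated gradients:

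$$
H_{k,a}=\frac rk\int\operatorname{res}\,(\hat L^{k/r})_{aa},\qquad
\frac{\delta H_{k,a}}{\delta L}=g\,e_{aa}\hat L^{(k-r)/r}g^{-1}. \tag{1.2}
$$

To describe the flows, put

$$
\varphi=\frac1rP^{-1}(u_1)_{\rm diag},\qquad R=\Delta^{-1}\hat L^{1/r}=\partial+\varphi+O(\partial^{-1}). \tag{1.3}
$$

For a diagonal matrix $b(\xi)$ of polynomials $b_a(\xi)$, let $M_b=g\,b(R)\,g^{-1}$ and $B=(M_b)_+=\sum_iB_i\partial^i$. Consider the equations

$$
\begin{gathered}
X_b(L)=[B,L],\qquad X_b(w)=0,\qquad X_b(\varphi)=0,\\
X_b(z_+)=\sum_iB_i\tilde{\mathcal D}^i(z_+),\qquad X_b(z_-)=-\sum_i(-1)^i\mathcal D^i(z_-B_i),
\end{gathered}\tag{1.4}
$$

where $\tilde{\mathcal D}z=z'-zw$ and $\mathcal Dz=z'+wz$.

**(iii)** ([1], Corollary 5.3 and the comments after it.) Equations (1.4) define a vector field $X_b$. For $b=e_{aa}(\Delta_a\xi)^k$ it is the Hamiltonian vector field of $H_{k,a}$.

By (1.2), each $M_b$ is the gradient of a linear combination of the $H_{k,a}$ with $k\ge r$. We denote this combination by $H_b$.

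We shall also use the residual gauge transformations $h=(h_1,h_2)$, where $h_1(x)$ is invertible and diagonal and $h_2(x)\in GL_s$:

$$
\ell\mapsto h_1\ell h_1^{-1},\quad z_+\mapsto h_1z_+h_2^{-1},\quad z_-\mapsto h_2z_-h_1^{-1},\quad \partial+w\mapsto h_2(\partial+w)h_2^{-1}. \tag{1.5}
$$

They conjugate $L$ and $\partial+\varphi$ by $h_1$. By uniqueness they do the same to $g$, $\hat L$ and $M_b$. Hence the densities in (1.2) are invariant and equations (1.4) are covariant.

## 2. The reduction and the Hamiltonians for an arbitrary partition

Fix the partition (0.3). For each $\alpha$ choose a $p_\alpha\times p_\alpha$ matrix $\Gamma_\alpha$ as in the Introduction, and put $n_\alpha=\sum_{\beta\ge\alpha}p_\beta r_\beta$ and $n_{m+1}=0$. We define affine subspaces $S_\alpha\subset gl_{n_\alpha}$ by descending induction:

$$
S_\alpha=\{\text{matrices (0.1) with }(p,r,s,\Gamma)=(p_\alpha,r_\alpha,n_{\alpha+1},\Gamma_\alpha)\text{ and }w\in S_{\alpha+1}\}. \tag{2.1}
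$$

Let $\mathcal M_\alpha$ be the space of loops in $S_\alpha$, and put $\mathcal M=\mathcal M_1$. A point $J=J_1\in\mathcal M$ contains nested corners $J_\alpha\in\mathcal M_\alpha$. Formula (0.2) attaches to the $\alpha$th *stage* the Lax operator

$$
L_\alpha=\ell_\alpha+z^\alpha_+(\partial+J_{\alpha+1})^{-1}z^\alpha_-,\qquad L_m=\ell_m. \tag{2.2}
$$

The corresponding quantities (1.2) and (1.3) are denoted by $H^\alpha_{k,a}$ and $\varphi^\alpha$.

We first identify $\mathcal M$ as a DS gauge. Write $S_1=C_++U$, where $C_+$ is the constant part and $U$ is a linear space. Then $C_+$ is nilpotent, with Jordan blocks given by (0.3). Label the basis of $\mathbb C^n$ by pairs $(a,i)$, where $a$ runs over all the parts and $1\le i\le r(a)$, the size of the part. Grade $\mathcal G=gl_n$ by giving the entry in row $(a,i)$ and column $(a',j)$ the grade $j-i$. The matrix $C_+$ has grade $1$.

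**Lemma 2.1.** *The space $U$ is a graded subspace of $\mathcal G_{\le0}$, and $\mathcal G=U\oplus[C_+,\mathcal G]$. The map $\operatorname{ad}C_+$ is injective on $\mathcal G_{<0}$.*

*Proof.* In the block $(a,a')$, the space $U$ consists of the last row if $r(a)\ge r(a')$ and of the first column otherwise. Thus $U$ is graded, lies in $\mathcal G_{\le0}$, and has dimension $\sum_{a,a'}\min(r(a),r(a'))$. This is also the dimension of the centralizer $[C_+,\mathcal G]^\perp$ of $C_+$.

Let $Z$ belong to this centralizer and to $U^\perp$. Each block $Z_{a'a}$ intertwines two Jordan blocks. If $r(a)\ge r(a')$, its last column vanishes, so it kills a cyclic vector and is zero. Otherwise its first row vanishes, and the transposed argument applies. Hence $Z=0$, which gives the direct sum. Injectivity follows from $\mathcal G_{<0}\subset U^\perp$. *Q.E.D.*

By Lemma 2.1 the standard theory of DS gauges applies [2,17]. The space $\mathcal M$ is a global polynomial gauge slice for the action of the loop group of $\exp\mathcal G_{<0}$ on the operators $\partial+C_++j$, where $j$ takes values in $\mathcal G_{\le0}$. The reduced current algebra PB is given by

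$$
X_H(J)=[K_H,J]-K_H', \tag{2.3}
$$

where the $\mathcal G$-valued function $K_H$ satisfies the two conditions

$$
\delta H=\int\operatorname{tr}(K_H\,\delta J)\ \text{ for $U$-valued }\delta J,\qquad [K_H,J]-K_H'\ \text{ is $U$-valued}. \tag{2.4}
$$

These conditions determine $K_H$. Indeed, the component of highest grade of a difference of two solutions lies in $U^\perp$, and its commutator with $C_+$ lies in $U$. It therefore vanishes by Lemma 2.1 and its proof.

Formulae (2.3–4) involve only the slice and not the grading. The lowest weight slice of the $sl_2$ embedding containing $C_+$ is another DS gauge for the same reduction. Hence the PB on $\mathcal M$ is the usual classical $\mathcal W$-algebra of the partition [17]. For the slice (0.1) with $w$ arbitrary, (2.3–4) is the PB of Section 1 ([1], eq. (B.4)).

**Proposition 2.2.** *(a) The Hamiltonian vector field on $\mathcal M_\alpha$ of a local functional of $L_\alpha$ is the restriction of its Hamiltonian vector field on the space (0.1) with $w$ arbitrary.*

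*(b) Let $H$ be a local functional on $\mathcal M_{\alpha+1}$, and let $K$ solve (2.4) there. Regarded as a functional of $w=J_{\alpha+1}$, it generates on $\mathcal M_\alpha$ the flow*

$$
\dot w=[K,w]-K',\qquad \dot z^\alpha_+=-z^\alpha_+K,\qquad \dot z^\alpha_-=Kz^\alpha_-,\qquad \dot\ell_\alpha=0. \tag{2.5}
$$

*In particular, the projection $\mathcal M_\alpha\to\mathcal M_{\alpha+1}$ is a Poisson map.*

*Proof.* (a) Take the solution $K_H$ of (2.4) for the larger slice. By (i), the $w$-component of (2.3) vanishes, so the vector field is tangent to $\mathcal M_\alpha$. Therefore the same $K_H$ solves (2.4) for $S_\alpha$.

(b) Insert $K_H=\operatorname{diag}(0,K)$ in (2.3). The result is (2.5), which is tangent to $\mathcal M_\alpha$. The first condition in (2.4) holds because it holds for $K$. *Q.E.D.*

**Theorem 2.3.** *The map $J\mapsto(L_1,\dots,L_m)$ is a Poisson map from $\mathcal M$ to the product of $m$ spaces of PDOs with their quadratic Gelfand–Dickey PBs. The local Hamiltonians*

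$$
H^\alpha_{k,a},\qquad 1\le\alpha\le m,\quad 1\le a\le p_\alpha,\quad k\ge1, \tag{2.6}
$$

*commute with one another and with all local functionals of $\varphi^1,\dots,\varphi^m$. The flow of $H^\alpha_{k,a}$ acts on $J_\alpha$ by (1.4) and on the earlier stages by (2.5). It fixes $L_\beta$ for $\beta\ne\alpha$.*

*Proof.* By Proposition 2.2(b), the PB of two functionals of $J_\alpha$ may be computed on $\mathcal M_\alpha$. By part (a) and (i), functionals of $L_\alpha$ have the bracket (1.1) and commute with all functionals of $J_{\alpha+1}$. The latter include the functionals of $L_\beta$ for $\beta>\alpha$. This proves the first assertion. The others follow from it, from (ii) and (iii), and from Proposition 2.2. *Q.E.D.*

*Remark 2.1.* Up to conventions, $L_1$ is the quasideterminant Lax operator of [4]. The Hamiltonians with $\alpha\ge2$ are the additional ones.

## 3. The local conservation laws of a single stage

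In this section we drop the index $\alpha$ and study the vector fields (1.4). We restrict $w$ to an affine subspace $S\subset gl_s$ with the property that

$$
\text{only scalar matrices commute with all elements of }S. \tag{3.1}
$$

We also allow finitely many spectator fields, on which all $X_b$ vanish by definition. The spectators, the components of $\varphi$ and the affine coordinates of $w$ are called the *static fields*.

Condition (3.1) holds for $S=gl_s$ and for every $S_\alpha$. Indeed, in each case one entire row of the matrix is arbitrary, and a matrix commuting with all the matrix units of one row is scalar.

**Theorem 3.1.** *Let $F$ be a local functional with $X_b(F)=0$ for $b=e_{aa}\xi^k$, where $1\le a\le p$ and $k=1,2,3$. Then*

$$
F=\sum_{k,a}c_{k,a}H_{k,a}+F_{\rm st}, \tag{3.2}
$$

*where the sum is finite, the $c_{k,a}$ are constants and $F_{\rm st}$ is a local functional of the static fields. Conversely, every functional (3.2) is annihilated by all $X_b$.*

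*For $s>0$ the $H_{k,a}$ are linearly independent modulo functionals of the static fields. For $s=0$ the only relations are $\sum_aH_{jr,a}=0$, $j\ge1$.*

The converse statement follows from Section 1. To prove the rest we first gauge away the static fields, and then examine the term of lowest degree in the remaining ones.

### 3.1. Elimination of the static fields

Make the invertible, triangular change of variables

$$
\ell=P(\partial+\varphi)^r+\sum_{i=1}^ry_i(\partial+\varphi)^{r-i},\qquad (y_1)_{\rm diag}=0, \tag{3.3}
$$

and put $y=(y_1,\dots,y_r,z_+,z_-)$. The transformations (1.5) act on $y$ pointwise and linearly, $y\mapsto h\cdot y$. The pair $A=(\varphi,w)$ is a connection for this action, with covariant derivative $Dy=y'+A\cdot y$.

For $b=\xi\mathbf 1$ we have $B=\partial+\varphi$, so (1.4) becomes

$$
X_{\xi\mathbf 1}(y)=Dy. \tag{3.4}
$$

At $y=0$ we have $g=\mathbf 1$ and $R=\partial+\varphi$. Hence all $X_b$ and all the densities in (1.2) vanish there.

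A local functional whose density vanishes at $y=0$ can also be evaluated on the real line, for arbitrary smooth static fields and compactly supported $y$. Conservation laws remain valid in this setting. Given $A$, let $h$ solve $h'=-Ah$ with $h(0)=1$, so that $D(h\cdot\tilde y)=h\cdot\tilde y'$. Let $X_b^\circ$ denote (1.4) with $\varphi=0$ and $w=0$. By covariance, $X_b$ acts on $\tilde y=h^{-1}\cdot y$ as $X_b^\circ$.

**Lemma 3.2.** *Suppose that the density of $F$ vanishes at $y=0$ and that $X_{\xi\mathbf 1}(F)=0$. Then there is a local functional $F^\circ$ of $y$ alone such that*

$$
F(h\cdot\tilde y)=F^\circ(\tilde y) \tag{3.5}
$$

*for all static fields. It is invariant under the constant infinitesimal transformations $(\varphi,w)$, for all diagonal $\varphi$ and all $w\in S$.*

*Proof.* Write $\delta F/\delta y=E(y,Dy,\dots,D^Ny)$. Here $E$ is a differential polynomial in the static fields, with values in a finite dimensional space of polynomial maps on which $h$ acts.

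Fix the static fields. The functional $\tilde y\mapsto F(h\cdot\tilde y)$ has variational derivative $(h^{-1}\cdot E)(\tilde y,\tilde y',\dots,\tilde y^{(N)})$. By (3.4), this functional is invariant under translations of $\tilde y$. Therefore $h^{-1}\cdot E$ is independent of $x$, which means that

$$
E'+A\cdot E=0. \tag{3.6}
$$

This holds for all static fields, so it is an identity of differential polynomials.

Suppose that $E$ depended on the static fields, with highest derivative of order $j\ge0$. Then $E'$ would contain a derivative of order $j+1$, while $A\cdot E$ would not. Thus $E$ is constant and $A\cdot E=0$, whence $h^{-1}\cdot E=E$. The required functional is

$$
F^\circ(y)=\int dx\int_0^1dt\,\langle E(ty,ty',\dots,ty^{(N)}),\,y\rangle .
$$

*Q.E.D.*

By (3.5), the map $F\mapsto F^\circ$ is linear and injective, and $X_b(F)=0$ implies $X_b^\circ(F^\circ)=0$. Since $\varphi$ and $w$ vary independently, $F^\circ$ is invariant under $(\varphi,0)$ and $(0,w)$ separately. The former invariance says that $X_b^\circ(F^\circ)=0$ for constant $b$. Finally, gauge invariance shows that $H^\circ_{k,a}$ is just $H_{k,a}$ evaluated at $\varphi=0$, $w=0$.

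### 3.2. Normal modes

We now set $\varphi=0$ and $w=0$, and write $\ell=L_0+Y$ with $L_0=P\partial^r$. A *wave* of wave number $\kappa\in\mathbb C$ is a constant value of $y$ multiplied by $e^{\kappa x}$.

Let $G$ be a local functional that is homogeneous of degree $d$ in $y$. For waves $\nu_1,\dots,\nu_d$ whose wave numbers add up to zero, let $G[\nu_1,\dots,\nu_d]$ be the coefficient of $\epsilon_1\cdots\epsilon_d$ in the density evaluated at $\sum\epsilon_j\nu_j$. This is the symbol of $G$ [14]. It is independent of $x$ and of the choice of density, and it is polynomial in the amplitudes and wave numbers. It determines $\delta G/\delta y$, and hence vanishes identically only if $G=0$.

The $Y$-component of a wave has the form $e^{\kappa x}Y(\partial)$, where $Y(\xi)$ is a matrix polynomial. For any matrix Laurent series $Z(\xi)$,

$$
[L_0,e^{\kappa x}Z(\partial)]_{aa'}=e^{\kappa x}(Q_{aa'}Z_{aa'})(\partial),\qquad Q_{aa'}(\xi)=P_a(\xi+\kappa)^r-P_{a'}\xi^r. \tag{3.7}
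$$

Let $\kappa\ne0$. Then $Q_{aa'}$ has degree $r-\delta_{aa'}$, and by (3.3) the entry $Y_{aa'}$ is an arbitrary polynomial of smaller degree. The roots of $Q_{aa'}$ are simple. They are

$$
\xi=\frac{\kappa}{\theta-1},\qquad \theta^r=P_{a'}/P_a,\quad\theta\ne1. \tag{3.8}
$$

A *point* will mean a pair $\pi=(a,\xi)$ with $\xi\ne0$. We put $\lambda(\pi)=P_a\xi^r$ and $b(\pi)=b_a(\xi)$. Each fibre of $\lambda$ has $pr$ points. Their $\xi$-coordinates are distinct, because the $P_a$ are distinct.

For distinct points $\pi_i=(a_i,\xi_i)$, $i=1,2$, in one fibre, put $\kappa=\kappa_{12}=\xi_1-\xi_2$. Define the wave

$$
\nu_{12}=\nu(\pi_1,\pi_2):\qquad Y=e_{a_1a_2}e^{\kappa x}q_{12}(\partial),\qquad q_{12}(\xi)=\frac{Q_{a_1a_2}(\xi)}{\xi-\xi_2}. \tag{3.9}
$$

With $\lambda$ denoting the common value $\lambda(\pi_i)$, we have

$$
q_{12}(\xi_2)=r\lambda\,(\xi_1^{-1}-\xi_2^{-1})=-q_{21}(\xi_1)\ne0. \tag{3.10}
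$$

For $\pi=(a,\xi)$ and $1\le\sigma\le s$ define also

$$
\nu_+(\pi,\sigma):\ z_+=e_{a\sigma}e^{\xi x},\qquad \nu_-(\pi,\sigma):\ z_-=e_{\sigma a}e^{-\xi x}. \tag{3.11}
$$

All components not displayed are zero. We call the waves (3.9) and (3.11) *modes*.

By (3.8) and Lagrange interpolation, the modes of a given wave number $\kappa\ne0$ form a basis of the waves of that wave number. They fall into finitely many *types*, labelled by $(a_1,a_2,\theta)$ with $\theta=\xi_1/\xi_2$, or by $(\pm,a,\sigma)$. Within a type the amplitude is a polynomial in $\kappa$.

**Lemma 3.3.** *The modes $\nu_{12}$ and $\nu_\pm(\pi,\sigma)$ are eigenvectors of the linear part of $X_b^\circ$. Their eigenvalues are $\omega=b(\pi_1)-b(\pi_2)$ and $\omega=\pm b(\pi)$, respectively.*

*Proof.* Expand $M_b=b(\partial)+M^{(1)}+\cdots$ in powers of $y$. For $\nu_\pm$ the claim can be read off from (1.4).

For $\nu_{12}$ put $\gamma(\xi)=b_{a_1}(\xi+\kappa)-b_{a_2}(\xi)$. The linear part of the identity $[M_b,L]=0$ is $[L_0,M^{(1)}]=[b(\partial),Y]$. By (3.7) this gives

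$$
M^{(1)}=e_{a_1a_2}e^{\kappa x}\gamma(\partial)(\partial-\xi_2)^{-1}. \tag{3.12}
$$

The linearized flow is $\dot Y=[b(\partial),Y]-[L_0,M_+^{(1)}]$. It replaces $q_{12}$ by

$$
\gamma\,q_{12}-Q_{a_1a_2}\frac{\gamma-\gamma(\xi_2)}{\xi-\xi_2}=\gamma(\xi_2)\,q_{12},
$$

and $\gamma(\xi_2)=b(\pi_1)-b(\pi_2)$. *Q.E.D.*

**Lemma 3.4.** *Let $G$ be homogeneous of degree $d\ge3$. If $G$ is annihilated by the linear parts of $X_b^\circ$ for $b=\xi^2\mathbf 1$ and $b=\xi^3\mathbf 1$, then $G=0$.*

*Proof.* Fix the types of $d$ modes. On the hyperplane $\sum\kappa_j=0$ we have the polynomial identity

$$
\Big(\sum_j\omega_j(\kappa_j)\Big)\,G[\nu_1,\dots,\nu_d]=0. \tag{3.13}
$$

For $b=\xi^k\mathbf 1$, the function $\omega_1(\kappa)$ is either $\pm\kappa^k$ or $(\theta^k-1)(\theta-1)^{-k}\kappa^k$. Since $\theta\ne1$, we can choose $k\in\{2,3\}$ for which it is non-zero.

The operator $(\partial_{\kappa_1}-\partial_{\kappa_2})(\partial_{\kappa_1}-\partial_{\kappa_3})$ acts along the hyperplane. It sends $\sum\omega_j$ to $d^2\omega_1/d\kappa_1^2\ne0$. Thus the first factor in (3.13) is not identically zero, and the second must be. Since the modes form a basis whenever all $\kappa_j\neq0$, the symbol of $G$ vanishes. *Q.E.D.*

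### 3.3. The quadratic term and the proof of Theorem 3.1

In general the linearized flows have more quadratic integrals than those supplied by the $H_b$. The extra ones are excluded by the next order of the conservation law.

**Lemma 3.5.** *Let $F$ satisfy the hypotheses of Theorem 3.1 and Lemma 3.2. Suppose that $F^\circ=G_2+G_3+\cdots$, where $G_d$ has degree $d$. Then $G_2$ is the quadratic part of $H_b^\circ$ for some diagonal polynomial $b$.*

*Proof.* Relation (3.13) holds for $G_2$ and all diagonal $b$ of degree at most $3$. Such $b$ take arbitrary values at any four distinct points. By Lemma 3.3, $G_2$ can therefore pair $\nu_{12}$ only with $\nu_{21}$, and $\nu_+(\pi,\sigma)$ only with the modes $\nu_-(\pi,\tau)$.

Let $\nu$ be a wave of wave number $-\kappa_{12}$, with $Y$-component $e^{-\kappa_{12}x}Z(\partial)$. The linear form $\nu\mapsto Z_{a_2a_1}(\xi_1)$ vanishes on every mode except $\nu_{21}$, where it is non-zero by (3.10). Consequently there is a number $f(\pi_1,\pi_2)$ such that

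$$
G_2[\nu_{12},\nu]=f(\pi_1,\pi_2)\,Z_{a_2a_1}(\xi_1). \tag{3.14}
$$

Taking $\nu=\nu_{21}$ and using (3.10) shows that $f(\pi_1,\pi_2)=-f(\pi_2,\pi_1)$. The constant $Z=e_{a_2a_1}$ is admissible, since $a_1=a_2$ occurs only for $r\ge2$. This choice shows that $f(\pi_1,\pi_2)$ is a polynomial in $\kappa_{12}$ for each type.

The part of $G_2$ coupling the $a$th row of $z_+$ to the $a$th column of $z_-$ is uniquely of the form $\sum_j\int(z_+^{(j)}C_{a,j}z_-)_{aa}$, with constant matrices $C_{a,j}$. By Lemma 3.2 these matrices commute with $S$, so by (3.1) they are scalar. Thus

$$
G_2[\nu_+(\pi,\sigma),\nu_-(\pi,\tau)]=\delta_{\sigma\tau}f_0(\pi), \tag{3.15}
$$

where $f_0(a,\xi)$ is a polynomial in $\xi$. The functions $f$ and $f_0$ determine $G_2$.

Let us compute them for $H_b^\circ$ from $\delta H_b=\operatorname{Tr}(M_b\,\delta L)$. There is no linear term, because $b(\partial)Y$ is a differential operator. By (3.12), the left side of (3.14) is the coefficient of $\xi^{-1}$ in the expansion at infinity of

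$$
Z_{a_2a_1}(\xi+\kappa_{12})\,\gamma(\xi)/(\xi-\xi_2).
$$

The left side of (3.15) is $\delta_{\sigma\tau}\operatorname{res}\big(b_a(\partial)(\partial-\xi)^{-1}\big)$. Therefore

$$
f(\pi_1,\pi_2)=b(\pi_1)-b(\pi_2),\qquad f_0(\pi)=b(\pi)\qquad\text{for }H_b^\circ. \tag{3.16}
$$

It remains to show that the functions $f$ and $f_0$ of $G_2$ have this form.

Let $N(\nu,\nu')$ be the coefficient of $\epsilon\epsilon'$ in the vector field $X^\circ_{\xi^2\mathbf 1}$ evaluated at $\epsilon\nu+\epsilon'\nu'$. Call three modes *resonant* if both their wave numbers and their eigenvalues $\omega$ add up to zero. Evaluate the cubic part of $X^\circ_{\xi^2\mathbf 1}(F^\circ)=0$ on a resonant triple. The contribution of $G_3$ carries the factor $\sum\omega=0$, so we obtain

$$
G_2[N(\nu,\nu'),\nu'']+G_2[N(\nu',\nu''),\nu]+G_2[N(\nu'',\nu),\nu']=0. \tag{3.17}
$$

For distinct points of one fibre, the triples $(\nu_{12},\nu_+(\pi_2,\sigma),\nu_-(\pi_1,\sigma))$ and $(\nu_{12},\nu_{23},\nu_{31})$ are resonant. The Appendix shows that (3.17) then becomes, respectively,

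$$
2\kappa_{12}\,\big(f_0(\pi_1)-f_0(\pi_2)-f(\pi_1,\pi_2)\big)=0, \tag{3.18}
$$

$$
\frac{2r\lambda\,\kappa_{12}\kappa_{23}\kappa_{31}}{\xi_1\xi_2\xi_3}\,\big(f(\pi_1,\pi_2)+f(\pi_2,\pi_3)+f(\pi_3,\pi_1)\big)=0. \tag{3.19}
$$

Both prefactors are non-zero.

If $s>0$, then (3.18) gives (3.16) with $b=f_0$.

If $s=0$, put $f(\pi,\pi)=0$ and define

$$
b(\pi)=\frac1{pr}\sum_{\lambda(\pi')=\lambda(\pi)}f(\pi,\pi').
$$

For $\pi=(a,\xi)$, each summand of a fixed type is a polynomial in $\kappa=(1-\theta^{-1})\xi$. Hence $b_a$ is a polynomial. Antisymmetry and (3.19) give $f(\pi_1,\pi')-f(\pi_2,\pi')=f(\pi_1,\pi_2)$ for every $\pi'$ in the fibre. Averaging over $\pi'$ gives (3.16). *Q.E.D.*

*Proof of Theorem 3.1.* Subtract from $F$ the conserved functional $F_{\rm st}=F|_{y=0}$ and apply Lemma 3.2.

Invariance under constant diagonal matrices forces the linear part of $F^\circ$ to be a combination of the $\int(y_i)_{aa}$, $2\le i\le r$. By (1.2), the linear part of $H^\circ_{k,a}$ for $1\le k<r$ is

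$$
\operatorname{Tr}\big(e_{aa}(\Delta_a\partial)^{k-r}Y\big)=\Delta_a^{k-r}\int(y_{k+1})_{aa}. \tag{3.20}
$$

We can therefore remove the linear part by subtracting a combination of these Hamiltonians. By Lemma 3.5 we can then remove the quadratic part by subtracting some $H_b$.

If the remainder were non-zero, its lowest homogeneous part would have degree at least $3$ and would be conserved by the linearized flows. This contradicts Lemma 3.4. Since $F\mapsto F^\circ$ is injective, (3.2) follows.

Finally, suppose that a combination of the $H_{k,a}$ is a functional of the static fields. Setting $y=0$ shows that it vanishes. By (3.20) it contains no terms with $k<r$, so it is some $H_b$. If $s>0$, then (3.16) gives $b=0$. If $s=0$, then (3.16) says that $b$ is constant on the fibres, and hence is a polynomial in $\lambda$. The choice $b=\lambda^{j-1}$ gives $\sum_aH_{jr,a}=j^{-1}\operatorname{Tr}L^j$. This does vanish, since $L$ is then a differential operator. *Q.E.D.*

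## 4. Completeness and maximal commutativity

We return to the phase space $\mathcal M$ of the arbitrary partition (0.3).

**Theorem 4.1.** *For a local functional $F$ on $\mathcal M$ the following statements are equivalent:*

*(a) $F$ commutes with $H^\alpha_{k,a}$ for all $\alpha,a$ and for $k=1,2,3$.*

*(b) $F$ commutes with all the Hamiltonians (2.6).*

*(c) $F$ is a linear combination of the Hamiltonians (2.6) plus a local functional of $\varphi^1,\dots,\varphi^m$.*

*Modulo functionals of the $\varphi^\alpha$, the only linear relations among the Hamiltonians (2.6) are $\sum_aH^m_{jr_m,a}=0$, $j\ge1$.*

*Proof.* Theorem 2.3 shows that (c) implies (b), and (b) contains (a).

Assume (a). Suppose that, after subtracting a combination of the Hamiltonians, $F$ depends only on $\varphi^1,\dots,\varphi^{\alpha-1}$ and $J_\alpha$. This is true for $\alpha=1$, and such subtractions preserve (a). By Theorem 2.3, the flows of stage $\alpha$ act on $J_\alpha$ by (1.4) and fix all $\varphi^\beta$. Apply Theorem 3.1 with $S=S_{\alpha+1}$ and with spectators $\varphi^1,\dots,\varphi^{\alpha-1}$. After a further subtraction, $F$ depends only on $\varphi^1,\dots,\varphi^\alpha$ and $J_{\alpha+1}$. After $m$ steps we obtain (c).

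The same induction, with the last part of Theorem 3.1, gives the relations, since $s=0$ only at the last stage. *Q.E.D.*

The components of the $\varphi^\alpha$ are abelian currents. Indeed, for a diagonal test function $\chi$, formula (1.1) shows that $\int\operatorname{tr}(\chi\varphi^\alpha)$ generates $\dot L_\alpha=r_\alpha^{-1}[\chi,L_\alpha]$. For functionals of these currents, Theorem 2.3 then gives

$$
\{F,G\}=-\sum_{\alpha,a}\frac1{r_\alpha}\int\frac{\delta F}{\delta\varphi_a^\alpha}\Big(\frac{\delta G}{\delta\varphi_a^\alpha}\Big)'. \tag{4.1}
$$

**Corollary 4.2.** *Let $\mathcal C$ be the span of the Hamiltonians (2.6) and the functionals $\int(\varphi^\alpha_a)^j$, $j\ge0$. Then $\mathcal C$ is a maximal commutative subalgebra of the Lie algebra of local functionals on $\mathcal M$.*

*Proof.* Commutativity follows from Theorem 2.3 and (4.1). Let $F$ commute with $\mathcal C$. By Theorem 4.1 we may assume that $F$ depends only on the currents.

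Fix one component $u=\varphi_a^\alpha$ and put $T=u'\,\delta F/\delta u$. By (4.1), $t(u)T$ is a total derivative for every polynomial $t$. For each current component $\tilde u$ we thus have

$$
\delta_{u\tilde u}\,\frac{dt}{du}\,T+\sum_j(-\partial)^j\Big(t(u)\frac{\partial T}{\partial\tilde u^{(j)}}\Big)=0.
$$

The derivatives of $t$ at a given value of $u$ can be prescribed freely, so their coefficients vanish separately.

Suppose that $T$ depends on $\tilde u$, with highest derivative $\tilde u^{(j)}$. If $\tilde u\ne u$ or $j\ge2$, the coefficient of $d^jt/du^j$ is $(-u')^j\,\partial T/\partial\tilde u^{(j)}\ne0$, a contradiction. Hence $T$ depends only on $u$ and $u'$. The coefficient of $dt/du$ now gives $T=u'\,\partial T/\partial u'$. Thus $\delta F/\delta u$ is a polynomial in $u$ alone. This holds for every component $u$, so $F\in\mathcal C$. *Q.E.D.*

*Remark 4.1.* Let $V$ be the generator of the shifts $\ell_1\mapsto\ell_1+\tau\mathbf 1$. As in [1,4], the first PB is the Lie derivative

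$$
\{F,H\}_1=V\{F,H\}-\{VF,H\}-\{F,VH\}.
$$

By (1.2), $VH^1_{k,a}$ is a multiple of $H^1_{k-r,a}$ or a constant. Moreover, $V$ annihilates $J_2$ and at most shifts $\varphi^1$ by a constant. Hence $V\mathcal C\subset\mathcal C$, and $\mathcal C$ is commutative for both PBs.

## 5. An example and the non-local monodromy invariants

Consider the partition $n=r+2$ with $r\ge3$, and take $\Delta_1=\Delta_2=1$. Then

$$
L_1=\ell_1+z_+(\partial+w)^{-1}z_-,\qquad w=\begin{pmatrix}0&-1\\ v&u\end{pmatrix},\qquad L_2=\partial^2+u\partial+v.
$$

The hierarchy of $L_1$, which is among the examples of [5], leaves $u$ and $v$ fixed. The second stage contributes, for instance,

$$
H^2_{3,1}=\frac14\int\Big(v-\frac{u'}2-\frac{u^2}4\Big)^2.
$$

Its flow fixes $u$. At $u=0$, equations (2.4–5) give

$$
\dot v=\frac14v'''+\frac32vv',\qquad \dot z_+=-z_+K,\qquad \dot z_-=Kz_-,\qquad \dot\ell_1=0,
$$

where

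$$
K=\frac14\begin{pmatrix}-v'&2v\\ -v''-2v^2&v'\end{pmatrix}.
$$

Thus a previously static field obeys the KdV equation, and this flow commutes with the whole hierarchy of $L_1$.

Now return to the system of [1], where $w\in gl_s$ is arbitrary. Theorem 3.1 with $S=gl_s$ lists all its local conservation laws. Remark 5.1 of [1] also asks whether its non-local monodromy invariants are independent of the local Hamiltonians. The linear problem is

$$
\ell\psi-z_+\chi=\lambda\psi,\qquad(\partial+w)\chi+z_-\psi=0. \tag{5.1}
$$

The invariants in question belong to the $s\times s$ monodromy matrix $T(\lambda)$ of the solutions that are formal Laurent series in $\lambda^{-1}$ ([1], eqs. (5.13) and (5.21b)). For $s=1$ they are determined by local functionals, by eq. (5.10) of [1].

**Proposition 5.1.** *For $s\ge2$, the spectral invariants of $T(\lambda)$ are not all functions of the local conservation laws of the hierarchy (1.4).*

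*Proof.* Choose real functions $\rho_1,\rho_2$ on $S^1$ with disjoint supports and $\int\rho_i^2=1$. We compare two points with $\ell=P\partial^r$ and $w=0$. At the first, $z_\pm=0$. At the second,

$$
z_+=\rho_1e_{11}+\rho_2e_{12},\qquad z_-=\rho_2e_{11}+\rho_1e_{21}.
$$

The formal PDO $\rho_1\partial^{-1}\rho_2+\rho_2\partial^{-1}\rho_1$ is zero, so the two points have the same $L$ and $w$. By Theorem 3.1, every local conservation law takes the same value at both.

For $w=0$, equations (5.1) give

$$
\psi=-\sum_{j\ge0}\lambda^{-j-1}\ell^j(z_+\chi),\qquad \chi'=\sum_{j\ge0}\lambda^{-j-1}z_-\ell^j(z_+\chi).
$$

Hence $T(\lambda)=\mathbf 1+\lambda^{-1}\int z_-z_++O(\lambda^{-2})$. The matrix $\int z_-z_+$ is zero at the first point and equals $e_{12}+e_{21}$ at the second. The coefficient of $\lambda^{-2}$ in $\operatorname{tr}(T-\mathbf 1)^2$ is therefore $0$ at one point and $2$ at the other. *Q.E.D.*

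## 6. Discussion

For every partition of $n$ we have obtained a commuting family of local Hamiltonians for the corresponding $\mathcal W$-algebra that admits no local enlargement. Once the Hamiltonians with $k\le3$ are prescribed, Theorem 4.1 shows that the only remaining freedom lies in the choice of commuting functionals of the abelian currents.

Completeness here refers to differential polynomial densities. It is not a claim of Liouville integrability in an analytic sense, and Proposition 5.1 shows that non-local invariants can carry additional information. Also, the new flows are Hamiltonian for the second PB but not for the first. Indeed, (2.5) does not involve $\ell_1$, so functionals of $J_2$ are Casimirs of the first PB.

Condition (3.1) cannot simply be omitted from Theorem 3.1. If one imposes $w=0$, as is customary for constrained KP hierarchies, then (1.4) conserves every entry of the matrix $\int z_-z_+$. Keeping the current $w$ removes the traceless part of this matrix from the list of local conservation laws.

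We have assumed, as in [1], that each $P_\alpha$ has distinct eigenvalues. This choice is available for every partition. Degenerate leading coefficients are not treated here, nor are the discrete reductions to the orthogonal and symplectic Lie algebras.

## Appendix: The resonant triples

Here we derive (3.18) and (3.19). Take $b=\xi^2\mathbf 1$ and expand $B=\partial^2+B^{(1)}+B^{(2)}+\cdots$ in powers of $y$. In (3.12) we now have $\gamma(\xi)=2\kappa\xi+\kappa^2$. Hence the value of $B^{(1)}$ on $\nu_{12}$ is the multiplication operator

$$
B_{12}=2\kappa_{12}\,e_{a_1a_2}e^{\kappa_{12}x}. \tag{A.1}
$$

On the modes $\nu_\pm$ it vanishes, since $L$ is quadratic in $z_\pm$. Using $[\partial^2,z_+\partial^{-1}z_-]_+=2(z_+z_-)'$, we find that the quadratic part of (1.4) is

$$
\begin{gathered}
\dot Y=[B^{(2)},L_0]+[B^{(1)},Y]+2(z_+z_-)',\\
\dot z_+=B^{(1)}z_+,\qquad \dot z_-=-z_-B^{(1)}.
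\end{gathered}\tag{A.2}
$$

The term $[B^{(2)},L_0]$ never contributes to (3.17). By (3.7), its relevant entry is divisible by a polynomial $Q$, and (3.14) evaluates that entry at a root of $Q$.

For the first triple, abbreviate $\nu_+=\nu_+(\pi_2,\sigma)$ and $\nu_-=\nu_-(\pi_1,\sigma)$. Equations (A.1–2) give

$$
N(\nu_{12},\nu_+)=2\kappa_{12}\,\nu_+(\pi_1,\sigma),\qquad N(\nu_{12},\nu_-)=-2\kappa_{12}\,\nu_-(\pi_2,\sigma).
$$

Apart from the term containing $B^{(2)}$, the wave $N(\nu_+,\nu_-)$ is $Y=-2\kappa_{12}e_{a_2a_1}e^{-\kappa_{12}x}$. By (3.14–15), the three terms of (3.17) are $2\kappa_{12}f_0(\pi_1)$, $-2\kappa_{12}f_0(\pi_2)$ and $-2\kappa_{12}f(\pi_1,\pi_2)$. This proves (3.18).

For the second triple, (3.14) gives $G_2[N(\nu_{12},\nu_{23}),\nu_{31}]=c\,f(\pi_3,\pi_1)$, where $c=Z_{a_1a_3}(\xi_3)$ and

$$
e^{\kappa_{13}x}Z(\partial)=(B_{12}\nu_{23}-\nu_{12}B_{23})+(B_{23}\nu_{12}-\nu_{23}B_{12}). \tag{A.3}
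$$

By (3.10), the first bracket contributes to $c$ the amount

$$
2\kappa_{12}\,q_{23}(\xi_3)-2\kappa_{23}\,q_{12}(\xi_2)=\frac{2r\lambda\,\kappa_{12}\kappa_{23}\kappa_{31}}{\xi_1\xi_2\xi_3}. \tag{A.4}
$$

The second bracket is proportional to $e_{a_2a_3}e_{a_1a_2}$, so it can contribute only if $a_1=a_2=a_3=a$. In that case put $\xi_4=\xi_3+\kappa_{12}$. The contribution is $2\kappa_{23}\,q_{12}(\xi_3)-2\kappa_{12}\,q_{23}(\xi_4)$. Since $\xi_4+\kappa_{23}=\xi_1$, definition (3.9) gives

$$
q_{12}(\xi_3)=\frac{\lambda-P_a\xi_4^r}{\kappa_{23}},\qquad q_{23}(\xi_4)=\frac{\lambda-P_a\xi_4^r}{\kappa_{12}},
$$

so this contribution is zero.

Thus $c$ equals (A.4), which is invariant under cyclic permutations of the three points. Adding the three terms of (3.17) proves (3.19).
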